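\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cc}[1]{\mathrm{#1}}
\newcommand{\sP}{\mathrm{\#P}}
\newcommand{\Ctwo}{\mathrm{C_2P}}
\newcommand{\Modp}{\mathrm{Mod}_p\mathrm{P}}
\newcommand{\VPbar}{\overline{\mathrm{VP}}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Algebraic dependencies in SZK and two-level counting algorithms in approximative complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Saxena and Sinhababu (CCC'18) proved that algebraic dependence of circuits over a finite field can be tested in $\cc{AM}\cap\cc{coAM}$. We lower this bound to statistical zero knowledge (SZK). We also give a randomized algorithm that computes the transcendence degree in time polynomial in the input size \emph{and} in the inseparable degree. The earlier algorithm (Pandey, Saxena, Sinhababu, Comput.\,Complex.'18) is polynomial-time for constant inseparable degree. Our dependence on this parameter is optimal, up to a polynomial, among algorithms that only evaluate the input.

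Next, we consider approximate polynomials satisfiability (APS). Guo, Saxena and Sinhababu put it in PSPACE, and three recent papers put it in the counting hierarchy. We show that APS is in $\cc{BPP}^{\Ctwo}$, where $\Ctwo=\cc{PP}^{\cc{PP}}$, over the rationals and over all finite fields. In any fixed positive characteristic the bound becomes deterministic: APS is in $\cc{P}^{\Ctwo}$, and hitting-sets for $\VPbar$ can be constructed in $\cc{FP}^{\Ctwo}$.
\end{abstract}

\noindent{\bf Keywords:} algebraic dependence, inseparability, zero knowledge, approximate satisfiability, counting hierarchy, hitting-set, border VP.

\section{Introduction}

Let $\f=(f_1,\dots,f_m)$ be polynomials in $\F[x_1,\dots,x_n]$. An \emph{annihilator} of $\f$ is a polynomial $A$ with $A(f_1,\dots,f_m)=0$, and $\f$ is \emph{algebraically dependent} if it has a nonzero annihilator. The size of a largest independent subfamily is the \emph{transcendence degree}, $\trdeg\f$. The problem AD($\F$) asks whether polynomials given by algebraic circuits are dependent.

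In characteristic zero, $\trdeg\f$ is the rank of the Jacobian matrix, so AD($\F$) is in coRP. In characteristic $p$ the rank can be too small, as the single polynomial $x^p$ shows. Dvir, Gabizon and Wigderson \cite{DGW09} asked for an efficient test in this case. Mittmann, Saxena and Scheiblechner \cite{MSS14} obtained the bound $\cc{NP}^{\sP}$. Guo, Saxena and Sinhababu \cite{GSS} improved it to $\cc{AM}\cap\cc{coAM}$ and conjectured that the problem is in coRP. To our knowledge their bound has not been improved since; it is the one quoted in \cite{BSTW26}.

The failure of the Jacobian has a numerical measure. Let $K=\F_q(x_1,\dots,x_n)$. The \emph{inseparability exponent} $e(\f)$ is the least $e\ge0$ for which $K^{p^e}(\f)$ is separable over $\F_q(\f)$ (cf.\ \cite{Kra70}). For $n$ independent polynomials, it is the least $e$ such that every $x_l^{p^e}$ is separable over $\F_q(\f)$. Following Pandey, Saxena and Sinhababu \cite{PSS18}, we call $p^e$ the \emph{inseparable degree}. They test independence in time polynomial in the input size and in $\binom{n+p^e}{n}$. This is already exponential in $n$ when $p^e=n$.

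\smallskip\noindent
\textbf{Approximate satisfiability.}
The second problem studied in \cite{GSS} is \emph{APS}: given circuits $\f$, does the origin lie in the Zariski closure of $\f(\overline{\F}^n)$? Equivalently, does every annihilator of $\f$ vanish at the origin? Border rank is a special case, and so is the verification of hitting-sets for $\VPbar$. The construction of such hitting-sets is central to Mulmuley's approach to Noether normalization \cite{Mul17}. It was put in PSPACE by Forbes and Shpilka \cite{FS18} over $\mathbb C$, and by \cite{GSS} in every characteristic, through a PSPACE algorithm for APS.

These bounds were superseded in 2026. Recall the counting hierarchy $\cc{CH}=\bigcup_k\cc{C}_k\cc{P}$, where $\cc{C}_0\cc{P}=\cc{P}$ and $\cc{C}_{k+1}\cc{P}=\cc{PP}^{\cc{C}_k\cc{P}}$. Andrews, Garg and Schost \cite{AGS26} put exact satisfiability (HN) in CH. Building on their work, three groups independently put APS in CH \cite{BSTW26,AHPS26,AGOS26}. The lowest explicit level that we know for APS is $\cc{BPP}^{\cc{C}_3\cc{P}}$, over $\Q$. It follows from the reduction of APS to the existential theory of the reals \cite{BSTW26} and from Meiburg's bound for that theory \cite{Mei26}. This route does not apply to finite fields. For HN with integer coefficients, \cite{Mei26} obtains $\cc{BPP}^{\Ctwo}$.

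\subsection{Our results}

Throughout, $s$ is the bit length of the input, which includes the description of the field. The circuits may have exponential degree.

\begin{theorem}\label{thm-szk}
Given circuits $\f$ over a finite field and an integer $r_0$, deciding whether $\trdeg\f\ge r_0$ is in $\cc{NISZK}$. In particular, AD($\F_q$) is in $\cc{SZK}$.
\end{theorem}

Here NISZK is non-interactive statistical zero knowledge, and $\cc{NISZK}\subseteq\cc{SZK}\subseteq\cc{AM}\cap\cc{coAM}$. The last inclusion is strict relative to an oracle \cite{MW18}. By \cite{Ost91,OW93}, Theorem \ref{thm-szk} also implies that AD($\F_q$) is in BPP unless auxiliary-input one-way functions exist. Our second result is an unconditional algorithm.

\begin{theorem}\label{thm-alg}
For circuits $\f$ over $\F_q$ of characteristic $p$, there are integers $\rho_0\le\rho_1\le\cdots\le\trdeg\f$ such that:

\smallskip\noindent
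(1) $\rho_j=\trdeg\f$ if and only if $j\ge e(\f)$, and

\noindent
(2) given $\f$ and $j$, one can compute $\rho_j$ in randomized time $\poly(s,p^j)$.
\end{theorem}

Thus the factor $\binom{n+p^e}{n}$ of \cite{PSS18} is replaced by $p^e$. Independence testing is in randomized polynomial time whenever the inseparable degree is promised to be \emph{polynomially} bounded. The algorithm uses the circuits only to evaluate them on truncated power series, and Proposition \ref{prop-lb} shows that such an algorithm must spend time at least $p^e$.

\begin{theorem}\label{thm-aps}
APS over $\Q$, and APS over finite fields, are in $\cc{BPP}^{\Ctwo}$. For each fixed prime $p$, APS over the finite fields of characteristic $p$ is in $\cc{P}^{\Ctwo}$.
\end{theorem}

HN reduces to APS in every characteristic \cite{BSTW26}. So the first statement brings APS down to the best bound that we know for its special case HN. The second statement appears to be new even for HN.

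\begin{theorem}\label{thm-hs}
Fix a prime $p$. There is an $\cc{FP}^{\Ctwo}$ algorithm for the following task. Given $n,d,\sigma$ in unary and a field $\F_q$ of characteristic $p$ with $q\ge(nd\sigma)^{c}$, for a suitable constant $c$, output a hitting-set in $\F_q^n$ for the $n$-variate degree-$d$ polynomials over $\overline\F_q$ of approximative circuit size at most $\sigma$.
\end{theorem}

The previous bound was $\cc{FP}^{\cc{CH}}$ \cite{BSTW26,AHPS26}. We do not prove the conjecture that AD($\F_q$) is in coRP, and we do not put APS in the polynomial hierarchy.

\subsection{Proof ideas}

\noindent
\textbf{Proof idea of Theorem \ref{thm-szk}.}
At a random point over a large field $\F_Q$, the value of $\f$ has Shannon entropy close to $(\trdeg\f)\log Q$. Approximating entropy is complete for NISZK. The link between transcendence degree and entropy is due to \cite{DGW09}, and entropy approximation for polynomial maps was studied in \cite{DGRV11}. The fibre estimate we need is in \cite{GSS}. Our contribution here is only the reduction, which is short.

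\smallskip\noindent
\textbf{Proof idea of Theorem \ref{thm-alg}.}
Choose as many $f_i$ as possible with independent differentials, and restrict to a general level set of these. The other $f_i$ become $p$-th powers there. Take their roots and repeat. This resembles the deflation of a multiple root \cite{Lec02}.

The difficulty is the cost of a round. Expanding the functions in all variables gives the binomial coefficient of \cite{PSS18}. Differentiating their circuits in all directions loses a factor of $n$ per round. We instead keep only a procedure that evaluates the current functions on \emph{arcs}, i.e.\ on tuples of univariate series. We solve the implicit equations by Newton iteration without forming a Jacobian matrix, using divide-and-conquer in the style of relaxed arithmetic \cite{vdH02}. A round then multiplies the cost by only $O(p^2)$.

\smallskip\noindent
\textbf{Proof idea of Theorems \ref{thm-aps} and \ref{thm-hs}.}
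We attach to $\f$, deterministically, one polynomial $R$ of exponential degree. The answer to APS is whether a certain variable occurs in an extremal monomial of $R$. The perturbation that defines $R$ goes back to Canny \cite{Can90}. Trailing coefficients of such perturbations were used for APS in \cite{BSTW26,AHPS26}. We borrow a padding step from the first of these papers and the use of Noether normalization from the second.

We arrange that one parameter $\tau$ plays two roles. At $\tau=\infty$ it recovers the input system. At $\tau=0$ it splits $R$ into exponentially many factors, each approximated by a small circuit. Multiplying the factors costs one level of counting, and searching the monomials costs another. This accounting is the one used for HN in \cite{Mei26}, which builds on \cite{AGS26}; see \cite{KP07} for randomized tests of ranges of coefficients. In fixed characteristic the outer level only counts modulo $p$. Toda's theorem then absorbs both the randomness and the search for a hitting-set.

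\section{Preliminaries}\label{sec-prelim}

Circuits are division-free with fan-in two. Hence $n,m\le s$, and all degrees are at most $2^s$. We assume $n\ge1$ and $s\ge2$. A finite field is given by its characteristic and an irreducible polynomial. An extension of polynomial degree can be constructed by a Las Vegas polynomial-time algorithm. Randomized algorithms may err with probability $1/3$, and logarithms are binary.

\smallskip\noindent
\textbf{Zero knowledge.}
The problem \emph{Entropy Approximation} takes a Boolean circuit $C$ and an integer $\kappa$. It asks whether the output of $C$ on a uniform input has entropy at least $\kappa+1$ or at most $\kappa-1$. It is complete for NISZK, and $\cc{NISZK}\subseteq\cc{SZK}$ \cite{GSV99}. The class SZK is closed under complement \cite{Oka00} and is contained in AM \cite{AH91}.

\smallskip\noindent
\textbf{Counting.}
An oracle for $\Ctwo$ is polynomial-time equivalent to an oracle for the functions in $\sP^{\sP}$. The class $\Modp$ consists of the languages defined by the non-vanishing of a $\sP$ function modulo $p$. For every fixed prime $p$ and every oracle $\mathcal O$,
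\begin{equation}\label{eq-toda}
\cc{BPP}^{\Modp^{\mathcal O}}\;\subseteq\;\cc{PH}^{\Modp^{\mathcal O}}\;\subseteq\;\cc{P}^{\sP^{\mathcal O}}.
\end{equation}
The first inclusion is the Sipser--G\'acs--Lautemann theorem. The second is due to Toda \cite{Tod91} for $p=2$, and follows from the lowness theorems of \cite{GKRST95} for all $p$. These proofs relativize.

\smallskip\noindent
\textbf{Differentials.}
Let $M$ be a finitely generated field over $\F_q$, and let $\Omega_M$ be its $M$-vector space of differentials. We use the following facts \cite[\S26]{Mat86}.
\begin{enumerate}
\item[(D1)] $\dim\Omega_M=\trdeg M$. Elements form a separating transcendence basis of $M$ if and only if their differentials form a basis of $\Omega_M$.
\item[(D2)] If $db_1,\dots,db_k$ are linearly independent and $dh$ is in their span, then $h\in M^p(b_1,\dots,b_k)$.
\item[(D3)] For $\F_q\subseteq L\subseteq M$, the extension $M/L$ is separable if and only if $\Omega_L\otimes_LM\to\Omega_M$ is injective.
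\end{enumerate}

\section{Algebraic dependence in SZK: Proof of Theorem \ref{thm-szk}}

We need the following estimate.

\begin{lemma}[Small preimage {\cite[Sec.~3.1]{GSS}}]\label{lem-pre}
Let $g_1,\dots,g_n\in\F_q[x_1,\dots,x_n]$ be independent, of degree at most $d$, and let $\F_Q\supseteq\F_q$. For all but an $(nd^{n+1}/Q)$-fraction of $a\in\F_Q^n$, the fibre of $(g_1,\dots,g_n)$ through $a$ has at most $d^n$ points in $\F_Q^n$.
\end{lemma}

Put $r:=\trdeg\f$, $d:=2^s$, $Q:=q^{10s^2}$ and $b:=\lfloor\log Q\rfloor\ge10s^2$. Let $S$ consist of the first $2^b$ elements of $\F_Q$ in lexicographic order. Let $U$ be uniform on $S^n$, and write $H$ for Shannon entropy.

\begin{lemma}[Entropy]\label{lem-ent}
We have $rb-s^2-1\le H(\f(U))\le rb+2s^2$.
\end{lemma}

\begin{proof}
The closure of the image of $\f$ has dimension $r$ and degree at most $d^r$ \cite[Thm.~8.48]{BCS97}. By B\'ezout's inequality it has at most $(dQ)^r$ points over $\F_Q$. So $H(\f(U))\le r(s+b+1)\le rb+2s^2$.

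For the lower bound, choose $r$ independent $f_i$'s. Add $n-r$ of the variables to obtain an independent tuple $\mathbf g$. Since $|S|>Q/2$, the point $U$ is exceptional in Lemma \ref{lem-pre} with probability at most $2^nnd^{n+1}/Q\le2^{-b/2}$. Therefore
\[
H(U\mid\mathbf g(U))\;\le\;n\log d+2^{-b/2}\,nb\;\le\;s^2+1 .
\]
This gives $H(\mathbf g(U))\ge nb-s^2-1$. On the other hand, $H(\mathbf g(U))\le H(\f(U))+(n-r)b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-szk}]
Define a circuit $C$ as follows. It uses a random string $\omega$ to construct $\F_Q$, with failure probability at most $1/(nb)$. It uses $nb$ more random bits to sample $U$. It outputs $(\omega,\f(U))$, or $(\omega,\bot)$ if the construction failed. The circuit $C$ can be written down in deterministic polynomial time.

The output entropy is $|\omega|$ plus the conditional entropy of the second component given $\omega$. Since $H(\f(U))\le nb$, failures lower the latter by at most $1$. By Lemma \ref{lem-ent}, the output entropy is within $2s^2$ of $|\omega|+rb$.

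Put $\kappa:=|\omega|+r_0b-5s^2$. The entropy is at least $\kappa+3s^2$ if $r\ge r_0$, and at most $\kappa-3s^2$ if $r<r_0$. This is a reduction to Entropy Approximation. For AD($\F_q$), take $r_0=m$ and use the closure of SZK under complement.
\end{proof}

\section{Polynomial inseparable degree: Proof of Theorem \ref{thm-alg}}

We first define the numbers $\rho_j$ and a recursion for them. Then we implement the recursion on arcs.

\subsection{A sequence of Jacobians}

Inside an algebraic closure of $K=\F_q(x_1,\dots,x_n)$, put
\[
g_{j,i}:=f_i^{1/p^j},\qquad K_j:=K(g_{j,1},\dots,g_{j,m}).
\]
Each $K_j$ has transcendence degree $n$. Define $\rho_j$ to be the rank of $dg_{j,1},\dots,dg_{j,m}$ in $\Omega_{K_j}$. Thus $\rho_0$ is the rank of the usual Jacobian.

\begin{lemma}[Stabilization]\label{lem-stab}
We have $\rho_j\le\trdeg\f$, with equality if and only if $K^{p^j}(\f)$ is separable over $\F_q(\f)$. Equality holds for large $j$.
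\end{lemma}

\begin{proof}
Let $L_j:=\F_q(g_{j,1},\dots,g_{j,m})$. By (D1), $\Omega_{L_j}$ has dimension $\trdeg\f$, and it is spanned by the $dg_{j,i}$. So $\rho_j$ is the rank of the map $\Omega_{L_j}\otimes K_j\to\Omega_{K_j}$. By (D3), $\rho_j=\trdeg\f$ exactly when $K_j/L_j$ is separable. Raising to the power $p^j$ identifies this extension with $K^{p^j}(\f)/\F_q(\f)$.

Finally, let $T$ be a transcendence basis of $K$ over $\F_q(\f)$. For large $j$, every $x_l^{p^j}$ is separable over $\F_q(\f,T)$. Then $K^{p^j}(\f)$ lies in a separable extension of $\F_q(\f)$, so it is separable too.
\end{proof}

A \emph{chart at level $j$} is a pair $B\subseteq[m]$, $X\subseteq[n]$ such that $\{g_{j,i}\}_{i\in B}\cup\{x_l\}_{l\in X}$ is a separating transcendence basis of $K_j$. By Hensel's lemma, there is a unique $\F_q$-algebra homomorphism $\theta:K_j\to K_j[[z_l:l\in X]]$ with
\[
\theta(h)\equiv h \bmod (z)\quad(h\in K_j),\qquad
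\theta(g_{j,i})=g_{j,i}\quad(i\in B),\qquad
\theta(x_l)=x_l+z_l\quad(l\in X).
\]
It remains unique if the coefficient field of the series is enlarged. We call $\theta$ the \emph{Taylor map} of the chart. The \emph{series of the chart} is the tuple $\Phi$ with $\Phi_i:=\theta(g_{j,i})-g_{j,i}$ for $i\in[m]$. At level $0$ we use $B=\emptyset$ and $X=[n]$, so that $\Phi=\f(x+z)-\f(x)$.

Let $J$ be the matrix of linear coefficients of $\Phi$. Its rows in $B$ vanish. Its entry $(i,l)$ is the coefficient of $dx_l$ when $dg_{j,i}$ is written in the basis of $\Omega_{K_j}$ given by the chart. Hence
\begin{equation}\label{eq-rho}
\rho_j=|B|+\rank J .
\end{equation}
Choose a maximal nonsingular submatrix of $J$, with rows $B'$ and columns $X'$. Put $B^+:=B\cup B'$ and $X^+:=X\setminus X'$. Write $z^+$ for the variables indexed by $X^+$. The formal implicit function theorem gives a unique tuple $\varphi(z^+)$, indexed by $X'$ and without constant terms, such that $\Phi_i(\varphi(z^+),z^+)=0$ for all $i\in B'$.

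\begin{lemma}[One round]\label{lem-round}
The pair $(B^+,X^+)$ is a chart at level $j+1$. Its series $\Phi^+$ satisfies
\begin{equation}\label{eq-root}
\Phi_i^+(z^+)^p=\Phi_i(\varphi(z^+),z^+)\qquad(i\in[m]).
\end{equation}
Moreover, $\rho_j\le\rho_{j+1}$.
\end{lemma}

\begin{proof}
By basis exchange and (D1), $(B^+,X^+)$ is a chart at level $j$. Its Taylor map $\theta'$ is $\theta$ followed by the substitution of $\varphi$, since this composite has the three defining properties.

By \eqref{eq-rho} we have $|B^+|=\rho_j$. So the $dg_{j,i}$ with $i\in B^+$ span all the $dg_{j,i}$. By (D2), every $g_{j,i}$ lies in $K_j^p(g_{j,k}:k\in B^+)$. Taking $p$-th roots gives
\[
K_{j+1}=K_j(g_{j+1,k}:k\in B^+).
\]
The field $K_j$ is separable algebraic over $\F_q(g_{j,k},x_l:k\in B^+,\,l\in X^+)$. Hence $K_{j+1}$ is separable algebraic over $\F_q(g_{j+1,k},x_l:k\in B^+,\,l\in X^+)$. So $(B^+,X^+)$ is a chart at level $j+1$, and $\rho_{j+1}\ge|B^+|=\rho_j$.

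Let $\theta^+$ be the Taylor map of this chart. It fixes $g_{j,k}=g_{j+1,k}^p$ for $k\in B^+$. By uniqueness, it restricts to $\theta'$ on $K_j$. Therefore $(\Phi_i^+)^p=\theta^+(g_{j,i})-g_{j,i}=\theta'(g_{j,i})-g_{j,i}$, which is \eqref{eq-root}.
\end{proof}

\subsection{Evaluating on arcs}

Fix the level $j$ to be reached. We compute over $E:=\F_q(\xi_1,\dots,\xi_n)$, where $\xi_l:=x_l^{1/p^j}$. This field contains $K_0,\dots,K_j$. An \emph{operation} is an arithmetic operation in $E$, a zero test, or the extraction of the $p$-th root of a $p$-th power.

An \emph{arc} is a tuple $z(t)$ of polynomials in $E[t]$ without constant terms. A tuple of series $\Psi$ has \emph{cost $C$} if, for every $N\ge1$ and every arc, we can compute $\Psi(z(t))\bmod t^N$ with at most $CN^2$ operations. All our tuples have at most $s$ entries and at most $s$ variables.

\begin{lemma}[Implicit functions]\label{lem-newton}
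Let $\Psi(y,z)$ have cost $C\ge s^2$, and let $\Psi(0,0)=0$. Suppose that $J_0:=\frac{\partial\Psi}{\partial y}(0,0)$ is an invertible square matrix whose inverse is known. Then the solution $\varphi(z)$ of $\Psi(\varphi(z),z)=0$, $\varphi(0)=0$, has cost $O(C)$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Fix an arc $z(t)$ and write $\psi(y):=\Psi(y,z(t))$. We may round $N$ up to a power of two. Suppose we have an arc $y$ with $\psi(y)\equiv0\bmod t^h$, where $h<N$ is a power of two. For $h=1$ we take $y=0$. Let $\Lambda:=\frac{\partial\Psi}{\partial y}(y,z(t))$, so that $\Lambda\equiv J_0\bmod t$. By Taylor expansion,
\[
\psi(y+t^hw)\equiv0 \bmod t^{2h}\quad\Longleftrightarrow\quad \Lambda w\equiv-t^{-h}\psi(y)\bmod t^h .
\]

We solve this linear system without computing $\Lambda$. For $1\le b\le h$ and any vector $w$ over $E[t]$,
\[
\Lambda w\equiv t^{-b}\bigl(\psi(y+t^bw)-\psi(y)\bigr)\bmod t^b .
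\]
So one product $\Lambda w\bmod t^b$ takes two evaluations modulo $t^{2b}$, that is, $O(Cb^2)$ operations.

Let $S(b)$ be the cost of solving $\Lambda w\equiv v\bmod t^b$, for $b\le h$ a power of two. For $b=1$ we multiply by $J_0^{-1}$, so $S(1)=O(C)$. For $b>1$, first solve the system modulo $t^{b/2}$, obtaining $w_0$. Then solve $\Lambda w_1\equiv t^{-b/2}(v-\Lambda w_0)\bmod t^{b/2}$, and return $w_0+t^{b/2}w_1$. Thus
\[
S(b)\le2S(b/2)+O(Cb^2),
\]
which gives $S(b)=O(Cb^2)$.

Doubling the precision from $h$ to $2h$ therefore takes $O(Ch^2)$ operations. The sum over $h=1,2,4,\dots,N/2$ is $O(CN^2)$. Since $J_0$ is invertible, the final $y$ equals $\varphi(z(t))$ modulo $t^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Part (1) and the monotonicity follow from Lemmas \ref{lem-stab} and \ref{lem-round}. We prove (2), first over $E$ and then over a finite field.

\emph{The computation over $E$.} Running the input circuits on truncated series shows that the series at level $0$ has cost $C_0=O(s^2)$. We take $C_0\ge s^2$. Suppose the series $\Phi$ at level $i$ has cost $C_i$. Evaluating it modulo $t^2$ along each coordinate axis gives $J$. Gaussian elimination gives $\rho_i$, $B'$, $X'$ and the inverse of the chosen submatrix. This takes $O(sC_i)$ operations and is done once per level.

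To evaluate $\Phi^+$ on an arc modulo $t^N$, evaluate the right side of \eqref{eq-root} modulo $t^{pN}$, using Lemma \ref{lem-newton}. Then take the $p$-th roots of the coefficients of $t^0,t^p,\dots,t^{p(N-1)}$. These roots exist in $E$ by \eqref{eq-root}. So we may take $C_{i+1}=\gamma p^2C_i$ for an absolute constant $\gamma\ge1$. As $\gamma^j\le(p^j)^{\log\gamma}$, we obtain $\rho_j$ after
\[
T=O\bigl((j+1)\,s^3(\gamma p^2)^j\bigr)=\poly(s,p^j)
\]
operations. The computation starts from $x_1,\dots,x_n$ and constants of $\F_q$, and we count these among the $T$ values computed.

\emph{Specialization.} Write each value computed as a fraction in lowest terms in $\xi$. An arithmetic operation at most doubles the largest degree of a numerator or denominator, and a $p$-th root does not increase it. So all these degrees are at most $p^j2^T$.

Choose an extension $\F_Q$ of $\F_q$ with $Q\ge20\,T\,p^j2^T$ and $\log Q=\poly(s,T)$. Pick $\alpha\in\F_Q^n$ uniformly. By the Schwartz--Zippel lemma, with probability at least $0.9$ no numerator or denominator of a nonzero value vanishes at $\alpha$. In that event, the substitution $\xi=\alpha$ commutes with all arithmetic operations and preserves all zero tests. It also commutes with $p$-th roots, since these are unique in $\F_Q$.

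So the same algorithm, run in $\F_Q$ with $x_l=\alpha_l^{p^j}$, returns $\rho_j$. Each operation in $\F_Q$ takes time $\poly(\log Q)$.
\end{proof}

\subsection{The dependence on the inseparable degree}

In the next statement an algorithm sees $f_1,f_2\in\F_Q[x,y]$ only through queries. A query consists of $\alpha,\beta\in\F_Q[t]$ and $N\ge1$. It returns $f_1(\alpha,\beta)$ and $f_2(\alpha,\beta)$ modulo $t^N$, and it is charged $N$.

\begin{proposition}[Query lower bound]\label{prop-lb}
Let $k=p^e\ge2$ and let $Q\ge10k^2$ be a power of $p$. Consider pairs of degree at most $k^2$. A randomized algorithm that distinguishes the dependent pairs from the independent pairs of exponent at most $e$ has worst-case total charge at least $k$.
\end{proposition}

\begin{proof}
Take uniformly random $f\in\F_Q[x,y]$ of degree at most $k$ and $P\in\F_Q[w]$ of degree less than $k$. For $b\in\{0,1\}$, consider the pair $(f,\,P(f)+bx^k)$. It is dependent when $b=0$. When $b=1$ and $\partial f/\partial y\ne0$, both $x^k$ and $y^k$ are separable algebraic over $\F_Q(f,x^k)$. The pair is then independent and has exponent at most $e$. The condition on $f$ fails with probability at most $1/Q$.

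Suppose the total charge is always less than $k$. Then $\alpha^k$ is constant modulo $t^N$ in every query. Consider an ideal experiment in which each base point $a=(\alpha(0),\beta(0))$ has its own independent uniform series $S_a$, and the second answer is $S_a(f(\alpha,\beta)-f(a))$. By the Chinese remainder theorem for $P$, the real experiment, for either $b$, can be coupled with the ideal one until two distinct queried base points have the same $f$-value.

In the ideal experiment, the $f$-value at a new base point is uniform given the earlier answers. Indeed, a product of powers of affine forms, of degree less than $k$, vanishes to the queried orders at the earlier base points and is nonzero at the new one. Adding its multiples to $f$ preserves the earlier answers. So a collision has probability at most $k^2/(2Q)$. The two real experiments are thus at statistical distance at most $k^2/Q\le1/10$. A correct algorithm requires distance at least $1/3-1/Q$, a contradiction.
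\end{proof}

\section{Approximate polynomials satisfiability: Proof of Theorem \ref{thm-aps}}

Let $\F$ be $\Q$ or $\F_q$, and let $V$ be the Zariski closure of the image of $\f$. By \cite[Sec.~4.1]{GSS}, $0\in V$ if and only if there are Laurent polynomials $\beta_1,\dots,\beta_n\in\overline\F[\varepsilon,\varepsilon^{-1}]$ with $f_i(\beta)\in\varepsilon\overline\F[\varepsilon]$ for all $i$.

As in \cite{BSTW26}, add a variable $x_0$ and the polynomials $x_0,x_0x_1,\dots,x_0x_n$. This preserves the answer, since $x_0$ can be taken to be a high power of $\varepsilon$. The new polynomials have Jacobian determinant $x_0^n$. After renaming, we may thus assume that \emph{the Jacobian of $\f$ has rank $n$}. In particular, $\dim V=n$.

\subsection{One monomial decides APS}

Introduce indeterminates $c=(c_{ij})$ for $0\le i\le n$ and $j\in[m]$. Put $h_i:=\sum_jc_{ij}f_j$. Let $z_0$ and $z=(z_1,\dots,z_n)$ be further indeterminates.

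\begin{lemma}[Generic annihilator]\label{lem-ann}
The annihilators of $(h_0,\dots,h_n)$ over $\F(c)$ are the multiples of an irreducible polynomial $A(z_0,z)$ that is monic in $z_0$. We have $A(0,0)=0$ if and only if $0\in V$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the linear form with coefficients $c_{i1},\dots,c_{im}$. By Noether normalization with generic coefficients, $(\lambda_1,\dots,\lambda_n)$ is a finite surjective map from $V$ to affine $n$-space, over the algebraic closure of $\F(c)$. Thus $h_1,\dots,h_n$ are independent and $h_0$ is integral over $\F(c)[h_1,\dots,h_n]$. Its minimal polynomial gives $A$.

The map $(\lambda_0,\dots,\lambda_n)$ is also finite on $V$. Its image is therefore closed and equals the zeroset of $A$. So $A(0,0)=0$ exactly when $\lambda_0$ vanishes at some point of the finite set $V\cap\{\lambda_1=\dots=\lambda_n=0\}$. The coordinates of these points are algebraic over $\F(c_{ij}:i\ge1)$, and the $c_{0j}$ are algebraically independent over that field. Hence $\lambda_0$ vanishes at such a point only if the point is the origin.
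\end{proof}

Take variables $y_1,\dots,y_N$, one for each node of the input circuits. The first $n$ belong to $x_1,\dots,x_n$. Let $o(j)$ be the output node of $f_j$. We define $N$ polynomials of degree at most two in $y$. For $l\le n$, let
\[
E_l:=\sum_jc_{lj}\,y_{o(j)}-z_l .
\]
For $l>n$, let $E_l$ be the equation of the node $l$, namely $y_l-y_{l'}y_{l''}$, or $y_l-y_{l'}-y_{l''}$, or $y_l-a$ for a constant $a$. Over $\Q$ we clear the denominator of $a$. The solutions of $E_1=\dots=E_N=0$ are exactly the node values at the points $x$ with $h_i(x)=z_i$ for $i\in[n]$.

Let $D:=3$, except that $D:=4$ in characteristic three. With new indeterminates $\tau$ and $u=(u_1,\dots,u_N)$, put
\begin{equation}\label{eq-def}
F_l:=y_l^D-1-\tau E_l\quad(l\in[N]),\qquad
G:=z_0-\sum_jc_{0j}\,y_{o(j)}-\sum_lu_ly_l .
\end{equation}
Write $w:=(\tau,u,z,z_0,c)$ for the list of all parameters. The leading monomials $y_l^D$ of the $F_l$ are pairwise coprime. So $\F[w][y]/(F_1,\dots,F_N)$ is a free $\F[w]$-module, with basis the monomials $y^\alpha$ having all $\alpha_l<D$. Define
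\[
R(w):=\det(\text{multiplication by }G\text{ on this module}).
\]
The polynomial $R$ is monic in $z_0$, hence nonzero. Among the monomials of $R$, keep those with the \emph{largest} exponent of $\tau$. Among these, take the lexicographically \emph{smallest} one, comparing the exponents of $u$, then $z$, then $z_0$, then $c$. Call it the \emph{decisive monomial}.

\begin{theorem}[APS criterion]\label{thm-crit}
We have $0\in V$ if and only if $z_0$ divides the decisive monomial of $R$.
\end{theorem}

\begin{proof}
Let $k$ be an algebraic closure of $\F(c,z)$, and let $\mathbb K$ be an algebraic closure of $k((1/\tau))$. It carries a valuation with residue field $k$, for which $1/\tau$ has positive value. Over $\mathbb K$,
\[
R=\prod_yG(y),
\]
where $y$ runs over the common zeros of the $F_l$ in $\mathbb K^N$, with multiplicities.

The \emph{reduction} of a nonzero polynomial in $\mathbb K[z_0,u]$ is obtained by dividing by a coefficient of least valuation and passing to residues. It is well defined up to a factor in $k^*$, and it is multiplicative by Gauss's lemma. The reduction of $R$ is its leading coefficient $R_1$ with respect to $\tau$. We examine the reduction of each factor.

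Suppose some coordinate $y_l$ has negative valuation. In $G(y)$ the coefficient of $u_l$ is $-y_l$, while the coefficient of $z_0$ is $1$. So the reduction of $G(y)$ does not involve $z_0$.

Otherwise, call $y$ \emph{bounded}, and let $\bar y$ be its residue. As $E_l(y)=(y_l^D-1)/\tau$, we get $E_l(\bar y)=0$ for all $l$. So $\bar y$ lists the node values at a point $\bar x\in k^n$ with $h_i(\bar x)=z_i$ for $i\in[n]$. The reduction of $G(y)$ is $z_0-h_0(\bar x)-\sum_lu_l\bar y_l$. Note that $A(h_0(\bar x),z)=0$.

At least one zero is bounded. Indeed, $\f$ has Jacobian rank $n$, so $(h_1,\dots,h_n)$ has nonzero Jacobian determinant. Extend the map $h_i\mapsto z_i$ to an embedding of $\F(c,x)$ in $k$. The images of the node values form a solution of $E_1=\dots=E_N=0$. This solution is nonsingular by the chain rule, as the node equations are triangular. Hensel's lemma lifts it to a solution of $E_l=(y_l^D-1)/\tau$ over $k[[1/\tau]]$.

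Let $R_2\in\F[c,z,z_0]$ be the coefficient of the lexicographically smallest $u$-monomial in $R_1$. Taking this coefficient is multiplicative. Hence
\[
R_2=b\cdot\prod_{y\text{ bounded}}\bigl(z_0-h_0(\bar x)\bigr)\qquad\text{for some }b\in k^* .
\]
Here $b$ is the leading coefficient of $R_2$ in $z_0$, so $b\in\F[c,z]$. The product is then a nonconstant monic polynomial in $\F(c,z)[z_0]$. All its roots are roots of the irreducible polynomial $A(z_0,z)$. Therefore $R_2=b\,A^\mu$ with $\mu\ge1$.

Finally, let $R_3$ be the coefficient of the lexicographically smallest $z$-monomial in $R_2$. Since $A$ is monic in $z_0$, we have $A(z_0,0)\ne0$. So $R_3=b'\,A(z_0,0)^\mu$ for some nonzero $b'\in\F[c]$. Now $z_0$ divides the decisive monomial if and only if it divides $R_3$, that is, if and only if $A(0,0)=0$. Lemma \ref{lem-ann} completes the proof.
\end{proof}

\subsection{Two levels of counting}

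\begin{lemma}[Size of $R$]\label{lem-size}
The total degree of $R$ is less than $\Delta:=4^N(6N+4)$. Over $\Q$, the coefficients of $R$ are integers of bit length $2^{\poly(s)}$.
\end{lemma}

\begin{proof}
A basis monomial times $G$ has degree at most $3N+1$ in $y$ and at most one in $w$. Replacing a factor $y_l^D$ of a monomial by $1+\tau E_l$ lowers its degree in $y$, and raises its degree in $w$ by at most two. So $3N+1$ rounds of such replacements give the normal form. The multiplication matrix thus has order at most $4^N$ and entries of degree at most $6N+3$.

Over $\Q$, each round multiplies the sum of the absolute values of the integer coefficients by at most $2^{\poly(s)}$. Expanding the determinant gives both claims.
\end{proof}

The next two lemmas hold over any finite field $\F_q$ whose characteristic does not divide $D$. They use only the form \eqref{eq-def} and the degree bounds on the $E_l$. Let $M$ be an extension of $\F_q$ of even degree. It contains the group $Z_D$ of $D$-th roots of unity, and $|Z_D|=D$.

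\begin{lemma}[Product formula]\label{lem-prod}
Given $\zeta\in Z_D^N$, one can construct in polynomial time a circuit for a polynomial $G_\zeta\in M[w]$, with $\poly(s)$ gates independently of $M$, such that
\[
R\;\equiv\;\Pi:=\prod_{\zeta\in Z_D^N}G_\zeta \pmod{\tau^\Delta}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf F:=(F_1,\dots,F_N)$, and let $J$ be its Jacobian matrix with respect to $y$. At $\tau=0$, the zeros of $\mathbf F$ are the points $\zeta\in Z_D^N$. There $J$ is diagonal, with entries $D\zeta_l^{D-1}\in M^*$. So each $\zeta$ lifts uniquely to a zero $y_\zeta$ with coordinates in $M[c,z][[\tau]]$. These $D^N$ zeros are distinct, and the quotient algebra has rank $D^N$. Hence $R=\prod_\zeta G(y_\zeta)$.

Start with $y=\zeta$ and $Y=\operatorname{diag}(D\zeta_l^{D-1})^{-1}$. Iterate the division-free Newton step
\[
y':=y-Y\,\mathbf F(y),\qquad Y':=Y\,(2I-J(y')\,Y).
\]
Suppose $\mathbf F(y)$ and $I-J(y)Y$ vanish modulo $\tau^h$. Then $\mathbf F(y')\equiv(I-J(y)Y)\mathbf F(y)\equiv0$ modulo $\tau^{2h}$. Also, $J(y')\equiv J(y)$ modulo $\tau^h$, so $I-J(y')Y'=(I-J(y')Y)^2\equiv0$ modulo $\tau^{2h}$.

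After $\lceil\log\Delta\rceil$ steps we have a circuit for a tuple of polynomials congruent to $y_\zeta$ modulo $\tau^\Delta$. Substitute this tuple in $G$ to obtain $G_\zeta$.
\end{proof}

In particular, $\deg\Pi\le\Delta'$ for a known bound $\Delta'=2^{\poly(s)}$ that does not depend on $M$. We take $\Delta'\ge\Delta$.

\begin{lemma}[Finding the monomial]\label{lem-find}
The decisive monomial of $R$ can be found, with probability at least $0.9$, in randomized polynomial time. The algorithm queries an NP oracle and the residues modulo $p$ of a function in $\sP^{\sP}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of variables in $w$. Choose $M$ of size $2^{\poly(s)}$ with $|M|>100\,\nu\,\Delta'\lceil\log\Delta\rceil$. Factor $|M|-1$ with the NP oracle, and find a generator $\gamma$ of $M^*$ by random sampling. We make the failure probability of this setup at most $0.01$. The field and the generator are part of all later queries.

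\emph{First level: evaluating $\Pi$.} Let $a\in M^\nu$. Each $G_\zeta(a)$ is computable in polynomial time, so one $\sP$ query tells whether one of them is zero. If none is, a second $\sP$ query gives
\[
L:=\#\bigl\{(\zeta,i,i')\;:\;\zeta\in Z_D^N,\ \ 0\le i'<i<|M|-1,\ \ \gamma^i=G_\zeta(a)\bigr\}.
\]
This is the sum of the discrete logarithms of the $G_\zeta(a)$. So $\Pi(a)=\gamma^L$, and $a\mapsto\Pi(a)$ is in $\cc{FP}^{\sP}$.

\emph{Second level: testing a box of exponents.} Let $\mathcal B=I_1\times\dots\times I_\nu$ be a product of integer intervals in $[0,\Delta)$. Let $R_{\mathcal B}$ be the sum of the terms of $R$ whose exponent vectors lie in $\mathcal B$. By Lemma \ref{lem-prod}, $\Pi$ has the same terms in $\mathcal B$. For $|i|<|M|-1$, the sum $\sum_{a\in M^*}a^i$ is $-1$ if $i=0$ and is zero otherwise. Hence, for $v\in M^\nu$,
\begin{equation}\label{eq-box}
R_{\mathcal B}(v)=(-1)^\nu\sum_{a\in(M^*)^\nu}\Pi(a)\prod_{k=1}^{\nu}\ \sum_{i\in I_k}(v_k/a_k)^i .
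\end{equation}
The inner sums are geometric series, so they are computable in polynomial time. Each summand of the outer sum is therefore computable in $\cc{FP}^{\sP}$.

Write each summand in a basis of $M$ over $\F_p$, with coordinates in $\{0,\dots,p-1\}$. The integer sum of any one coordinate, over all $a$, is a function in $\sP^{\sP}$. The residues of these sums modulo $p$ determine $R_{\mathcal B}(v)$. For a fresh uniform $v$, this tests whether $R_{\mathcal B}=0$, with error at most $\Delta/|M|$.

\emph{The search.} By binary search over boxes, find the largest exponent of $\tau$ and fix it. Then find and fix the smallest exponent of each remaining variable, in the prescribed order. This takes at most $\nu\lceil\log\Delta\rceil$ tests, whose total error is at most $0.01$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-aps}]
Over a finite field, Theorem \ref{thm-crit} and Lemma \ref{lem-find} put APS in $\cc{BPP}^{\Ctwo}$.

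If $p$ is fixed, a residue modulo $p$ of a $\sP^{\sP}$ function is determined by at most $p$ queries to $\Modp^{\sP}$. This class also contains NP. So in characteristic $p$,
\begin{equation}\label{eq-modp}
\text{APS}\in\cc{BPP}^{\Modp^{\sP}}.
\end{equation}
By \eqref{eq-toda} with $\mathcal O=\sP$, APS is in $\cc{P}^{\sP^{\sP}}=\cc{P}^{\Ctwo}$.

Over $\Q$, the coefficient of the decisive monomial is a nonzero integer with $2^{\poly(s)}$ bits, by Lemma \ref{lem-size}. A random prime $\ell>3$ of sufficiently large polynomial length divides it with probability at most $0.01$. If $\ell$ does not divide it, then $R$ and $R\bmod\ell$ have the same decisive monomial. The quotient by the $F_l$ is free over $\mathbb Z[w]$, so $R\bmod\ell$ is the determinant attached to the system \eqref{eq-def} reduced modulo $\ell$. We find its decisive monomial by Lemma \ref{lem-find}, and apply Theorem \ref{thm-crit} over $\Q$.
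\end{proof}

\section{Hitting-set for $\VPbar$: Proof of Theorem \ref{thm-hs}}

A polynomial $g$ has \emph{approximative size} at most $\sigma$ if a size-$\sigma$ circuit over $\overline\F_q(\varepsilon)$ computes a polynomial congruent to $g$ modulo $\varepsilon$. A set of points \emph{hits} $g$ if $g$ is nonzero at one of them. We use the following reduction.

\begin{lemma}[{\cite[Sec.~5]{GSS}}]\label{lem-hs}
Let $n,d,\sigma,\F_q$ be as in Theorem \ref{thm-hs}. There are a number $h=\poly(n,d,\sigma,\log q)$ and a polynomial-time map $\mathcal H\mapsto\f_{\mathcal H}$, from $h$-tuples of points of $\F_q^n$ to APS instances over $\F_q$, with the following properties.

\smallskip\noindent
(1) If $\f_{\mathcal H}$ is a NO instance, then $\mathcal H$ hits every nonzero homogeneous degree-$d$ polynomial of approximative size at most $\sigma$.

\noindent
(2) $\f_{\mathcal H}$ is a NO instance for at least one $\mathcal H$.
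\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-hs}]
Consider the problem of deciding whether a given bit string extends to the encoding of a tuple $\mathcal H$ for which $\f_{\mathcal H}$ is a NO instance. It is in $\cc{NP}^{\text{APS}}$. By \eqref{eq-modp} and the first inclusion of \eqref{eq-toda}, it lies in $\cc{PH}^{\Modp^{\sP}}$. By the second inclusion, it lies in $\cc{P}^{\Ctwo}$. So prefix search finds the lexicographically first such $\mathcal H$ in $\cc{FP}^{\Ctwo}$. This settles the homogeneous case.

Let $g$ be any nonzero polynomial of degree $d$ and approximative size at most $\sigma$. Its top homogeneous part is the limit of $\delta^dg(x/\delta)$ as $\delta\to0$, so it has approximative size $O(\sigma+n)$. Construct $\mathcal H$ for this larger size. For some $v\in\mathcal H$, the univariate polynomial $g(tv)$ is then nonzero and has degree $d$. Output all points $av$, where $v\in\mathcal H$ and $a$ ranges over $d+1$ fixed elements of $\F_q$.
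\end{proof}

\section{Conclusion}

The conjecture that AD($\F_q$) is in coRP remains open. By Theorem \ref{thm-alg}, the remaining difficulty lies in instances of superpolynomial inseparable degree. By Proposition \ref{prop-lb}, an algorithm for those must use more about the circuits than their degrees and their values on short arcs.

For APS, our two levels of counting are an exponential product and the exponential sum \eqref{eq-box}. Can they be merged, to put APS in $\cc{BPP}^{\cc{PP}}$? We do not know this even for HN over $\F_2$. We also do not know whether the bound $\cc{P}^{\Ctwo}$ holds in characteristic zero.

\begin{thebibliography}{GKRST95}
\small

\bibitem[AGOS26]{AGOS26} R.~Andrews, A.~Garg, R.~Oliveira, \'E.~Schost. Some algebraic and geometric computations in CH via Chow forms. arXiv:2611.05289, 2026.

\bibitem[AGS26]{AGS26} R.~Andrews, A.~Garg, \'E.~Schost. Hilbert's Nullstellensatz is in the counting hierarchy. FOCS 2026. arXiv:2602.17904.

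\bibitem[AH91]{AH91} W.~Aiello, J.~H{\aa}stad. Statistical zero-knowledge languages can be recognized in two rounds. \emph{J. Comput. Syst. Sci.} 42, 1991.

\bibitem[AHPS26]{AHPS26} S.~Agarwal, A.~Hari, A.~Pandey, H.~Shukla. Approximate polynomial satisfiability and integral closure membership in the counting hierarchy. arXiv:2610.42138, 2026.

\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen, M.~A.~Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BSTW26]{BSTW26} N.~Balaji, M.~Shirmohammadi, S.~Tavenas, J.~Worrell. Approximate polynomial satisfiability is in the counting hierarchy. arXiv:2610.00644, 2026.

\bibitem[Can90]{Can90} J.~Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem[DGRV11]{DGRV11} Z.~Dvir, D.~Gutfreund, G.~Rothblum, S.~Vadhan. On approximating the entropy of polynomial mappings. ICS 2011.

\bibitem[DGW09]{DGW09} Z.~Dvir, A.~Gabizon, A.~Wigderson. Extractors and rank extractors for polynomial sources. \emph{Comput. Complexity} 18, 2009.

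\bibitem[FS18]{FS18} M.~Forbes, A.~Shpilka. A PSPACE construction of a hitting set for the closure of small algebraic circuits. STOC 2018.

\bibitem[GKRST95]{GKRST95} F.~Green, J.~K\"obler, K.~Regan, T.~Schwentick, J.~Tor\'an. The power of the middle bit of a \#P function. \emph{J. Comput. Syst. Sci.} 50, 1995.

\bibitem[GSS18]{GSS} Z.~Guo, N.~Saxena, A.~Sinhababu. Algebraic dependencies and PSPACE algorithms in approximative complexity. CCC 2018. arXiv:1801.09275.

\bibitem[GSV99]{GSV99} O.~Goldreich, A.~Sahai, S.~Vadhan. Can statistical zero knowledge be made non-interactive? or On the relationship of SZK and NISZK. CRYPTO 1999.

\bibitem[KP07]{KP07} P.~Koiran, S.~Perifel. The complexity of two problems on arithmetic circuits. \emph{Theoret. Comput. Sci.} 389, 2007.

\bibitem[Kra70]{Kra70} H.~Kraft. Inseparable K\"orpererweiterungen. \emph{Comment. Math. Helv.} 45, 1970.

\bibitem[Lec02]{Lec02} G.~Lecerf. Quadratic Newton iteration for systems with multiplicity. \emph{Found. Comput. Math.} 2, 2002.

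\bibitem[Mat86]{Mat86} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem[Mei26]{Mei26} A.~Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

\bibitem[MSS14]{MSS14} J.~Mittmann, N.~Saxena, P.~Scheiblechner. Algebraic independence in positive characteristic: a $p$-adic calculus. \emph{Trans. Amer. Math. Soc.} 366, 2014.

\bibitem[Mul17]{Mul17} K.~Mulmuley. Geometric complexity theory V: Efficient algorithms for Noether normalization. \emph{J. Amer. Math. Soc.} 30, 2017.

\bibitem[MW18]{MW18} S.~Menda, J.~Watrous. Oracle separations for quantum statistical zero-knowledge. Preprint, 2018.

\bibitem[Oka00]{Oka00} T.~Okamoto. On relationships between statistical zero-knowledge proofs. \emph{J. Comput. Syst. Sci.} 60, 2000.

\bibitem[Ost91]{Ost91} R.~Ostrovsky. One-way functions, hard on average problems, and statistical zero-knowledge proofs. Structure in Complexity Theory, 1991.

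\bibitem[OW93]{OW93} R.~Ostrovsky, A.~Wigderson. One-way functions are essential for non-trivial zero-knowledge. ISTCS 1993.

\bibitem[PSS18]{PSS18} A.~Pandey, N.~Saxena, A.~Sinhababu. Algebraic independence over positive characteristic: New criterion and applications to locally low-algebraic-rank circuits. \emph{Comput. Complexity} 27, 2018.

\bibitem[Tod91]{Tod91} S.~Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 20, 1991.

\bibitem[vdH02]{vdH02} J.~van der Hoeven. Relax, but don't be too lazy. \emph{J. Symbolic Comput.} 34, 2002.

\end{thebibliography}

\end{document}
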